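\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{font=\normalfont,label=(\roman*)}

\newtheorem{thmintro}{Theorem}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\Bd}{\mathbb B}
\newcommand{\eps}{\varepsilon}
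\newcommand{\redalg}[1]{C^*_{\mathrm{red}}(#1)}
\newcommand{\fullalg}[1]{C^*_{\mathrm{max}}(#1)}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cspn}{\overline{span}}

\begin{document}

\title[Nuclearity and approximation properties of Fell bundles]{From nuclearity to the approximation property for Fell bundles over inverse semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buss and Mart\'inez proved that a Fell bundle over an inverse semigroup with the approximation property and nuclear unit fibre has a nuclear cross-sectional $C^*$-algebra. We settle the converse. It holds whenever the canonical expectation takes values in the unit fibre, and it fails in general. It holds for all Fell bundles once the approximating sections are allowed to be Borel.

These results follow from a characterization of the approximation properties by invariant means, which needs no nuclearity, separability or saturation. For Fell bundles over Hausdorff \'etale groupoids we deduce that nuclearity implies the approximation property, and that this property is invariant under equivalence. This answers two questions of Kranz.
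\end{abstract}

\maketitle

\section{Introduction}
When a $C^*$-algebra is built from a dynamical system, one expects it to be \emph{nuclear} exactly when the coefficients are nuclear and the dynamics is \emph{amenable}. A very general class of such systems is given by the \emph{Fell bundles} $\A=(A_s)_{s\in S}$ over an \emph{inverse semigroup} $S$ with unit. It includes twisted partial actions of discrete groups, Fell bundles over \'etale groupoids, and noncommutative Cartan inclusions~\cite{ExelCartan}. Each such bundle has a full and a reduced \emph{cross-sectional} $C^*$-algebra, and a canonical weak expectation $P\colon\redalg\A\to A_1''$. The bundle is \emph{closed} if $P$ takes values in $A_1$. This is the analogue of the Hausdorff property, and it holds for the bundles coming from groups, Hausdorff groupoids and noncommutative Cartan inclusions~\cite{KM}.

For discrete groups the expected equivalence is known, with Exel's \emph{approximation property}~\cite{Exel} in the role of amenability. The implication from nuclearity to the approximation property builds on work of Anantharaman-Delaroche~\cite{AD}, and was completed in~\cite{ABF,BEW,OS}. Kranz~\cite{Kranz} extended the approximation property to Fell bundles over second countable Hausdorff \'etale groupoids. Buss and Mart\'inez extended it to inverse semigroups, and proved that if $A_1$ is nuclear and $\A$ has the approximation property, then $\fullalg\A\cong\redalg\A$ is nuclear~\cite[Theorem~6.7]{BM}. Gao and Kranz~\cite{GK} have since treated exactness under the same approximation hypothesis.

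Beyond groups, converses have been obtained in two situations. The first is that of scalar coefficients. Nuclearity of $\redalg G$ is equivalent to amenability for a Hausdorff \'etale groupoid $G$, see~\cite{ADR}. Non-Hausdorff versions are due to Buss and Mart\'inez~\cite{BM25}, who use Borel functions, and to Brix, Gonzales, Hume and Li~\cite{BGHL}, who use the Hausdorff cover. The second situation is that of actions of second countable Hausdorff \'etale groupoids on separable nuclear $C^*$-algebras. There Kranz characterized nuclearity by \emph{measurewise} amenability. He asked whether this is equivalent to the approximation property, whether nuclearity implies the approximation property for Fell bundles, and whether the approximation property is invariant under equivalence~\cite[Questions~(1)--(3)]{Kranz}.

The purpose of this paper is to characterize nuclearity for all Fell bundles over inverse semigroups. The \emph{Borel approximation property} below is given by the same formulas as the approximation property of~\cite{BM}, again with convergence in norm. The only change is that the values of the sections may be cut by the central projections of $A_1''$ attached to the bundle (see Definition~\ref{def:ap}).

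\begin{thmintro}[cf.\ Theorem~\ref{thm:nuclear} and Example~\ref{ex:counter}]\label{intro:nuclear}
For a Fell bundle $\A$ over an inverse semigroup with unit, the following are equivalent:
\begin{enumerate}
\item $\redalg\A$ is nuclear;
\item $\fullalg\A$ is nuclear;
\item $A_1$ is nuclear and $\A$ has the Borel approximation property.
\end{enumerate}
If $\A$ is closed, the word ``Borel'' may be omitted. In general it may not, even if $S$ has three elements and $\fullalg\A$ is commutative.
\end{thmintro}

The main work lies in the next theorem, in which $A_1$ is arbitrary. We call $\A$ \emph{amenable} if it has an invariant mean with values in the centre of $A_1''$ (see Definition~\ref{def:mean}).

\begin{thmintro}[cf.\ Theorem~\ref{thm:main}]\label{intro:main}
A Fell bundle over an inverse semigroup with unit is amenable if and only if it has the Borel approximation property. A closed Fell bundle is amenable if and only if it has the approximation property.
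\end{thmintro}

As a consequence, the second and third questions of Kranz have positive answers, and so does the first for actions on nuclear $C^*$-algebras (see Corollaries~\ref{cor:kranz} and~\ref{cor:equivalence}). We do not treat the first question for non-nuclear algebras.

Let us explain the difficulty in Theorem~\ref{intro:main}. An invariant mean gives sections that are approximately invariant in a weak topology, and convexity turns this into a norm estimate. This is Day's method~\cite{Day}, used for groupoids by Renault~\cite{Renault}. The outcome, however, is a convex combination of several sections, and the approximation property asks for a single one. Over an infinite group one can translate the sections until their supports are far apart (cf.~\cite{ABF,OS}). With commutative coefficients one can take $(\sum_k\lambda_k|\xi_k|^2)^{1/2}$. In our setting there are no such translations, and the estimate for the square root needs commutativity. We therefore arrange that the values of each $\xi_k$ almost commute among themselves, and then convolve the $|\xi_k|^2$ on the right with random walks of rapidly increasing length. After this, each summand is almost central on the supports of the earlier ones, and the square root of the sum can be estimated.

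The paper is organized as follows. Section~\ref{sec:pre} fixes notation and describes the diagonal operators of the regular representation. Section~\ref{sec:ap} contains the definitions, their first consequences and the counterexample. Theorems~\ref{intro:main} and~\ref{intro:nuclear} are proved in Sections~\ref{sec:main} and~\ref{sec:nuclear} respectively, and Section~\ref{sec:groupoids} gives the applications to groupoids.

\textbf{Conventions:} $S$ is an inverse semigroup with unit $1$, and $\A=(A_s)_{s\in S}$ is a Fell bundle over $S$, not necessarily saturated. We write $A=A_1$ and $M=A''$, and $Z$ for the centre of $M$. Elements of the fibres are called \emph{homogeneous}, and come with a specified degree $s$. Representations of $\A$ are nondegenerate, and $|x|^2=x^*x$. An ultrafilter on a directed set is assumed to contain its tails. The \emph{minimax theorem}~\cite{Fan} states that $\inf_x\max_y h(x,y)=\max_y\inf_x h(x,y)$ if $x$ ranges over a convex set, $y$ over a compact convex set, and $h$ is real, affine in each variable and continuous in $y$.

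\section{Preliminaries}\label{sec:pre}
We follow~\cite[Sections~2 and~3]{BM} and~\cite{BEM} for Fell bundles, their biduals $\A''=(A_s'')_{s\in S}$ and their cross-sectional algebras. This section collects the identities that we need.

\subsection{Central projections and translations}
For $s\in S$, let $I_s$ be the ideal of $A$ generated by the $A_e$ with $e\leq s$ idempotent, and let $J_s\coloneqq\cspn A_sA_s^*$. Let $1_s,q_s\in Z$ be the units of $I_s''$ and $J_s''$, and put $p_{s,t}\coloneqq\bigvee_{v\leq s,t}q_v$. For $s,t\in S$ and an idempotent $e$,
\begin{equation}\label{eq:proj}
1_{s^*}=1_s,\qquad 1_{es}=1_e1_s,\qquad q_{es}=1_eq_s,\qquad p_{s,t}=q_s1_{st^*}=q_t1_{st^*}.
\end{equation}
Indeed, $A_{es}=\cspn A_eA_s$, the idempotents below $es$ are the products of $e$ with those below $s$, and the common lower bounds of $s$ and $t$ are the elements $e's=e't$ with $e'\leq st^*$ idempotent.

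A representation $\pi$ of $\A$ on $H$ extends to a normal representation of $\A''$. We often omit $\pi$ from the notation. For $y\in\pi(A)'$ let $\alpha_s(y)$ be the operator that vanishes on $(1-q_s)H$ and satisfies
\[ \alpha_s(y)\,a=a\,y\qquad(a\in A_s''). \]
It is the strong limit of $\sum_jb_jyb_j^*$, where $b_j\in A_s$ and the finite sums $\sum_jb_jb_j^*$ run through a contractive approximate unit of $J_s$. The map $\alpha_s$ is a normal $*$-endomorphism of $\pi(A)'$ with $\alpha_s(1)=q_s$, and $\alpha_v(y)=q_v\alpha_s(y)$ for $v\leq s$. Since $\cspn A_sA_t=\cspn J_sA_{st}$, we obtain
\begin{equation}\label{eq:alpha}
\begin{gathered}
\alpha_s(\alpha_t(y))=q_s\alpha_{st}(y),\qquad \alpha_s(\alpha_{s^*t}(y))=q_s\alpha_t(y),\\
\alpha_s(y)p_{s,t}=\alpha_t(y)p_{s,t}.
\end{gathered}
\end{equation}
The same limit defines $\alpha_s$ on $Z$, compatibly with every representation, and
\begin{equation}\label{eq:alphaZ}
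\alpha_s(q_t)=q_sq_{st},\qquad\alpha_s(1_t)=q_s1_{sts^*}.
\end{equation}
In particular $c1_{t^*u}=1_{tu^*}c$ for $c\in A_u$. Let $D\subseteq Z$ be the $C^*$-algebra generated by all $1_s$ and $q_s$. It is invariant under each $\alpha_s$, and $\widehat A\coloneqq\cspn AD$ is a $C^*$-subalgebra of $M$ containing $A$.

\subsection{The regular representation and its diagonal}
The canonical expectation is $P(a)=a1_s$ for $a\in A_s''$, where $A_s''1_s$ is identified with $I_s''$. Fix a faithful normal representation of $M$ on $H_0$; the choice is immaterial. The Hilbert space $K\coloneqq\ell^2(\A'')\otimes_MH_0$ is the closed span of the vectors $b\otimes\zeta$ with $b\in A_t$, $t\in S$, and
\[ \langle b\otimes\zeta,c\otimes\zeta'\rangle=\langle\zeta,P(b^*c)\zeta'\rangle. \]
The bundle $\A''$ acts normally on $K$ by left multiplication, and $\A$ generates a copy of $\redalg\A$. We regard all fibres as subspaces of the weak closure $N\subseteq\Bd(K)$ of $\redalg\A$.

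Let $\chi_t\in M'$ be the projection onto the closed span of $A_t\otimes H_0$, so that $\chi_t=\alpha_t(\chi_1)$. For $c\in A_u$, the vector $1_{tu^*}c\otimes\zeta$ lies in $\chi_tK$ and has the same inner products with $\chi_tK$ as $c\otimes\zeta$. Therefore
\begin{equation}\label{eq:chi}
\chi_t\chi_u=p_{t,u}\chi_u=p_{t,u}\chi_t,\qquad a\chi_t=\chi_{st}a\quad(a\in A_s'').
\end{equation}
The formula $\chi_1x\chi_1=P(x)\chi_1$ extends $P$ to a normal conditional expectation $N\to M$. We have $P(a^*xa)=a^*P(x)a$ for homogeneous $a$, first for homogeneous $x$ by~\eqref{eq:alphaZ} and then for all $x\in N$. Hence $P(x^*x)=0$ forces $xa\chi_1=0$ for all such $a$, so $P$ is faithful. It follows that, for $x\in N$, we have $x\chi_t=0$ if and only if $xq_t=0$.

Let $\M$ be the von Neumann algebra generated by $M$ and the $\chi_t$, and let $L$ be the one generated by $Z$ and the $\chi_t$. Then $L$ is central in $\M$ and invariant under each $\alpha_s$. It plays the role of $L^\infty(G)$ for a groupoid $G$, with $\chi_t$ the indicator function of a bisection. By~\eqref{eq:chi}, $\M\chi_t=M\chi_t$ and $L\chi_t=Z\chi_t$. For finite $F\subseteq S$ put $\chi_F\coloneqq\bigvee_{t\in F}\chi_t$ and $\M_F\coloneqq\M\chi_F$. We shall use the $*$-algebras
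\[ L_c\coloneqq\sum_tZ\chi_t\ \subseteq\ \M_c\coloneqq\sum_tM\chi_t\ \subseteq\ \NN_c\coloneqq\sum_{s,t}A_s''\chi_t, \]
where the sums are algebraic.

Given $F=\{u_1,\dots,u_n\}$, define
\begin{equation}\label{eq:disjoint}
d_j\coloneqq q_{u_j}\prod_{l<j}(1-p_{u_l,u_j}),\qquad\chi_j'\coloneqq d_j\chi_{u_j},\qquad d_{j,t}\coloneqq d_jp_{u_j,t}\in D.
\end{equation}
The $\chi_j'$ are orthogonal projections with sum $\chi_F$, and $\chi_t\chi_j'=d_{j,t}\chi_j'=d_{j,t}\chi_t$. Thus $\sum_jd_{j,t}=q_t$ for $t\in F$. For $x_t\in N$ we get
\begin{equation}\label{eq:values}
x=\sum_{t\in F}x_t\chi_t=\sum_jX_j\chi_j',\qquad\text{where }X_j\coloneqq\sum_{t\in F}x_td_{j,t},
\end{equation}
and the elements $X_j\in Nd_j$ are determined by $x$. Consequently
\[ T\colon\NN_c\to N,\qquad T(x)\coloneqq\sum_jX_j=\sum_tx_tq_t, \]
is well defined. It is a bimodule map over each $A_s''$, and $T(xy^*)=\sum_jX_jY_j^*$ in the notation of~\eqref{eq:values}. So $T$ is positive and satisfies the Cauchy--Schwarz inequality. Moreover, $T$ is normal on $\M_F$, it commutes with $\alpha_s$ on $L_c$, and $T(\chi_F)\leq|F|$.

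\begin{lemma}\label{lem:transfer}
Let $\kappa\colon M\to\Bd(H)$ be a $*$-homomorphism, and let $y_t\in\kappa(M)'$, $t\in F$, be positive operators with $y_t\kappa(p_{t,u})=y_u\kappa(p_{t,u})$. Then $x\chi_t\mapsto\kappa(xq_t)y_t$ defines a positive linear map on $\M_F$.
\end{lemma}
\begin{proof}
Since $d_{j,t}\leq p_{u_j,t}$, we have $\sum_t\kappa(x_tq_t)y_t=\sum_j\kappa(X_j)y_{u_j}$ in the notation of~\eqref{eq:values}. The $X_j$ depend only on $x$, and are positive when $x$ is.
\end{proof}

In particular, by~\eqref{eq:alpha}, a representation $\pi$ and a positive $\nu\in\pi(A)'$ give a positive map
\[ \Theta_\nu\colon\M_c\to\Bd(H),\qquad\Theta_\nu(x\chi_t)\coloneqq\pi(x)\alpha_t(\nu). \]
One should think of $\Theta_\nu$ as right convolution by $\nu$.

\section{Approximation properties and amenability}\label{sec:ap}
In this section we define the properties to be compared and prove the easier implications. A \emph{section} is a finitely supported map $\xi\colon S\to M$ with $\xi(t)\in M1_{tt^*}$. For $a\in A_s''$ we put
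\[ \Phi_\xi(a)\coloneqq\sum_{r,t\in S}1_{r(st)^*}\,\xi(r)^*a\,\xi(t). \]

\begin{definition}\label{def:ap}
Consider nets of sections $(\xi_i)$ with $\sup_i\|\Phi_{\xi_i}(1)\|<\infty$. We say that $\A$ has
\begin{enumerate}
\item the \emph{approximation property} if there is such a net with $\xi_i(t)\in A_{tt^*}$ and $\Phi_{\xi_i}(a)\to a$ in norm for all $s\in S$ and $a\in A_s$;
\item the \emph{Borel approximation property} if the same holds with $\xi_i(t)\in\widehat A$;
\item the \emph{weak approximation property} if the same holds with $\xi_i(t)\in M$ and $\sigma$-weak convergence.
\end{enumerate}
\end{definition}

Item (i) is~\cite[Definition~4.4]{BM}, and clearly (i)$\Rightarrow$(ii)$\Rightarrow$(iii). The name in (ii) reflects that $D$ consists of Borel functions on the primitive ideal space of $A$. Item (iii) and the next definition are modelled on the group case~\cite{AD,ABF}.

\begin{definition}\label{def:mean}
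An \emph{invariant mean} is a unital positive $Z$-linear map $m\colon L\to Z$ with $m\circ\alpha_s=\alpha_s\circ m$ for all $s\in S$. We call $\A$ \emph{amenable} if it has an invariant mean.
\end{definition}

\begin{lemma}\label{lem:coeff}
Let $\xi$ be a section.
\begin{enumerate}
\item If $\xi(t)\in Mq_t$ for all $t$, then $\Phi_\xi(a)=T(\eta^*a\eta)$, where $\eta=\sum_t\xi(t)\chi_t$.
\item In general there are $\eta_1,\dots,\eta_n\in\M_c$ with $\Phi_\xi(a)=\sum_kT(\eta_k^*a\eta_k)$ for all $s\in S$ and $a\in A_s''$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x,y\in M$ we have $T(\chi_rx^*ay\chi_t)=p_{r,st}\,x^*ay$ by~\eqref{eq:chi}. Together with~\eqref{eq:proj} this proves (i).

For (ii), let $\{u_1,\dots,u_n\}$ be the support of $\xi$, and put
\[ c_{r,k}\coloneqq q_{ru_k^*}\prod_{l<k}(1-q_{ru_l^*})\quad(r\in S),\qquad\eta_k\coloneqq\sum_t\xi(t)c_{t,k}\chi_{tu_k^*}. \]
Then $ac_{t,k}=c_{st,k}a$, and $\sum_kc_{r,k}=1_{rr^*}$ for $r$ in the support of $\xi$. By~\eqref{eq:proj}, $p_{ru^*,r'u^*}=q_{ru^*}1_{rr'^*}=q_{r'u^*}1_{rr'^*}$ for all $r,r',u$. Hence, for $r$ in the support,
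\[ \sum_kp_{ru_k^*,r'u_k^*}\,c_{r,k}\,c_{r',k}=1_{rr'^*}\sum_kc_{r,k}=1_{rr'^*}. \]
Taking $r'=st$ gives the claim.
\end{proof}

\begin{proposition}\label{prop:wap}
A Fell bundle with the weak approximation property is amenable.
\end{proposition}
\begin{proof}
Let $\eta_{i,k}$ correspond to $\xi_i$ as in Lemma~\ref{lem:coeff}. For $x$ in the $*$-algebra spanned by the sets $LA_s''$, let $\Psi(x)$ be the $\sigma$-weak limit of $\sum_kT(\eta_{i,k}^*x\eta_{i,k})$ along an ultrafilter. The limit exists: for $x=fa$ with $f\in L$ and $a\in A_s''$ we have $x^*x\in\M$, so Cauchy--Schwarz bounds the sum by $\|f\|\|a\|\sup_i\|\Phi_{\xi_i}(1)\|$.

Let $a\in A_s$, $b\in A$ and $y_{i,k}\coloneqq ba\eta_{i,k}-b\eta_{i,k}a$. Then
\[ \sum_kT(|y_{i,k}|^2)=\Phi_{\xi_i}(a^*b^*ba)-\Phi_{\xi_i}(a^*b^*b)a-a^*\Phi_{\xi_i}(b^*ba)+a^*\Phi_{\xi_i}(b^*b)a \]
tends to $0$ $\sigma$-weakly. Cauchy--Schwarz gives $\Psi(fba)=\Psi(fb)a$ for $f\in L$.

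Put $m(f)\coloneqq\lim_\lambda\Psi(fu_\lambda)$, where $(u_\lambda)$ is an increasing approximate unit of $A$. This is a unital positive $Z$-linear map $L\to M$ with $\Psi(fa)=m(f)a$. Taking adjoints gives $\Psi(af)=am(f)$. Therefore
\[ m(\alpha_s(f))a=\Psi(\alpha_s(f)a)=\Psi(af)=am(f). \]
The case $s=1$ shows that $m(f)\in Z$, and the general case shows that $m$ is invariant.
\end{proof}

The next result is Day's argument in our setting. Let $\RR$ be the convex set of positive $\rho\in L_c$ with $T(\rho)=1$.

\begin{proposition}\label{prop:day}
If $\A$ is amenable, there is a net $(\rho_n)$ in $\RR$ such that $T(|\alpha_s(\rho_n)-q_s\rho_n|)\to0$ $\sigma$-weakly for every $s\in S$.
\end{proposition}
\begin{proof}
Otherwise there are a finite $F\subseteq S$, a normal state $\varphi$ of $Z$ and $\eps>0$ with $\sum_{s\in F}\varphi T(|\alpha_s(\rho)-q_s\rho|)\geq\eps$ for all $\rho\in\RR$. The minimax theorem gives self-adjoint contractions $f_s\in L$ with
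\[ \sum_{s\in F}\varphi T\big(f_s(\alpha_s(\rho)-q_s\rho)\big)\geq\eps\qquad(\rho\in\RR). \]
Put $\psi\coloneqq\varphi+\sum_{s\in F}\varphi\circ\alpha_s$, and write $\varphi=\psi(c\,\cdot)$ and $\varphi\circ\alpha_s=\psi(c_s\,\cdot)$ with $c,c_s\in Z_+$. For $g\coloneqq\sum_s(c_s\alpha_{s^*}(f_s)-cq_sf_s)$, the inequality reads $\psi(T(g\rho))\geq\eps$. On the other hand $\psi(m(g))=0$ for an invariant mean $m$.

The set $\{T(g\rho):\rho\in\RR\}$ is bounded and downward directed, because $z\rho+(1-z)\rho'\in\RR$ for $\rho,\rho'\in\RR$ and projections $z\in Z$. Its infimum $\gamma\in Z$ therefore satisfies $\psi(\gamma)\geq\eps$. Taking $\rho=\chi_t+(1-q_t)\chi_1$ gives $T(g\chi_t)\geq\gamma q_t$, that is, $g\chi_t\geq\gamma\chi_t$. Since $\bigvee_t\chi_t=1$, we get $g\geq\gamma$. Then $m(g)\geq\gamma$, a contradiction.
\end{proof}

The following example shows that nuclearity does not imply the approximation property.

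\begin{example}\label{ex:counter}
Let $\Gamma$ be a nontrivial finite group and $S=\Gamma\sqcup\{0\}$. Put $A_s=C[0,1]$ for $s\in\Gamma$ and $A_0=C_0(0,1]$, with pointwise operations. For $s\neq1$, the projection $1_s$ is the indicator function of $(0,1]$. Let $u_s\in A_s$, $s\in\Gamma$, be the constant function $1$, and let $\xi$ be a section with $\xi(t)\in A_{tt^*}$. Then
\[ \Phi_\xi(u_1)(x)=\Big|\sum_{t\in S}\xi(t)(x)\Big|^2\quad(x>0),\qquad\Phi_\xi(u_s)(0)=\sum_{t\in\Gamma}\overline{\xi(st)(0)}\,\xi(t)(0). \]
The functions $\xi(t)$ are continuous and $\xi(0)(0)=0$, so
\[ \lim_{x\downarrow0}\Phi_\xi(u_1)(x)=\Big|\sum_{t\in\Gamma}\xi(t)(0)\Big|^2=\sum_{s\in\Gamma}\Phi_\xi(u_s)(0). \]
Along a net witnessing the approximation property, the left side would tend to $1$ and the right side to $|\Gamma|$. Hence $\A$ does not have this property. For $\Gamma=\mathbb Z/2$ the algebra $\fullalg\A$ is commutative, and thus nuclear.
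\end{example}

\begin{remark}
This bundle appears in~\cite[Example~4.9]{BM}, where it is asserted to have the approximation property for every amenable $\Gamma$. That assertion thus fails for nontrivial finite groups; the main theorems of~\cite{BM} do not depend on it. The insight that non-Hausdorff groupoids call for Borel functions is due to~\cite{BM25}; see also~\cite{BGHL}.
\end{remark}

\section{From invariant means to the approximation property}\label{sec:main}
This section is devoted to the following result.

\begin{theorem}\label{thm:main}
For a Fell bundle $\A$ the following are equivalent:
\begin{enumerate}
\item $\A$ is amenable;
\item $\A$ has the Borel approximation property;
\item $\A$ has the weak approximation property.
\end{enumerate}
The sections in \textup{(ii)} can be chosen with $\xi_i(t)\in\widehat Aq_t$ and $\|\Phi_{\xi_i}(1)\|\leq1$. If $\A$ is closed, they can moreover be chosen with $\xi_i(t)\in J_t$, so that \textup{(i)--(iii)} are equivalent to the approximation property.
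\end{theorem}

By Proposition~\ref{prop:wap}, we only have to construct the sections from an invariant mean. We may suppose that $A$ is unital. Indeed, adjoining a unit to $A_1$ and keeping the other fibres gives a Fell bundle $\A^+$ over $S$, which is closed if $\A$ is. This replaces $Z$ and $L$ by $Z\oplus\C$ and $L\oplus\C$, and $m\oplus\mathrm{id}$ is an invariant mean. If $\xi$ is a section for $\A^+$ and $u\in A$ is a positive contraction, then $\xi(\cdot)u$ is a section of the same kind for $\A$, and $\Phi_{\xi u}(a)=u\Phi_\xi(a)u$. It remains to let $u$ run through an approximate unit.

\emph{For the rest of this section $A$ is unital.} For an operator $a$ and positive operators $X,Y$ we write
\[ \partial_a(X,Y)\coloneqq aX^{1/2}-Y^{1/2}a,\qquad\Delta_a(X)\coloneqq|\partial_a(X,X)|^2. \]
If $R\in\M_c$ is positive with $T(R)=1$, and $a$ is homogeneous, then
\begin{equation}\label{eq:goal}
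\|T(R^{1/2}aR^{1/2})-a\|=\|T(R^{1/2}\partial_a(R,R))\|\leq\|T(\Delta_a(R))\|^{1/2}.
\end{equation}
In view of Lemma~\ref{lem:coeff}(i), our task is to make the right side small.

\subsection{Almost commuting partitions}
Let $F\ni1$ be a finite subset of $S$. A \emph{partition} on $F$ is a tuple $x=(x_t)_{t\in F}$ with sum $1$, in which each $x_t$ is a finite sum of elements $bb^*$ with $b\in A_t$. A \emph{central partition} is a tuple $z=(z_t)_{t\in F}$ with sum $1$ and $0\leq z_t\in Zq_t$. In both cases we write $\rho(x)\coloneqq\sum_tx_t\chi_t$. By~\eqref{eq:values}, $\RR$ consists of the elements $\rho(z)$ with $z$ a central partition.

The next lemma refines the convexity argument for quasicentral approximate units~\cite{Arveson}.

\begin{lemma}\label{lem:approx}
Let $z=(z_j)$ be the concatenation of finitely many central partitions, viewed in the bidual of $X\coloneqq\bigoplus_jJ_{t_j}$, where $t_j\in S$ is the index of $z_j$. Let $C\subseteq X$ be the set of concatenations of partitions on the same index sets. There is a net $(x^i)$ in $C$, converging $\sigma$-strongly to $z$, such that
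\begin{enumerate}
\item $\limsup_i\|\Lambda(x^i)\|\leq\|\Lambda''(z)\|$ for every bounded linear map $\Lambda$ from $X$ to a Banach space;
\item $\|[x^i_j,c]\|\to0$ and $\|[x_j^i,bx_l^ib'^*]\|\to0$ for all $j,l$, all $c\in A$, and all $s\in S$ and $b,b'\in A_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
First, $z$ lies in the $\sigma$-strong closure of the bounded convex set $C$. It suffices to see this for one partition. By Kaplansky's theorem there are contractions $y_t\to z_t$ that are finite sums of elements $bb^*$ with $b\in A_t$. Put $h\coloneqq\max(1,\sum_ty_t)^{-1/2}$, $x_t\coloneqq hy_th$ for $t\neq1$, and $x_1\coloneqq1-\sum_{t\neq1}x_t$. These partitions converge to $z$.

Fix a convex $\sigma$-strong neighbourhood of $z$ and let $C'$ be its intersection with $C$. Given $\Lambda_1,\dots,\Lambda_k$ and $\eps>0$, there is $x\in C'$ with $\|\Lambda_r(x)\|<\|\Lambda_r''(z)\|+\eps$ for all $r$. Otherwise the Hahn--Banach theorem gives functionals $f_r$, not all zero, with
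\[ \operatorname{Re}\sum_rf_r(\Lambda_r(x))\geq\sum_r\|f_r\|\big(\|\Lambda_r''(z)\|+\eps\big)\qquad(x\in C'), \]
and letting $x\to z$ gives a contradiction. This takes care of (i). It also gives the first half of (ii), since $[z_j,c]=0$.

For the second half, fix in addition finitely many pairs of contractions $b,b'$ of equal degree. Choose $x^{(1)},\dots,x^{(n)}\in C'$ successively, each satisfying the bounds above and $\|[x_j^{(k)},bb'^*]\|<\eps$. For $k'<k$, the linear maps
\[ x\mapsto[x_j,bx_l^{(k')}b'^*]\qquad\text{and}\qquad x\mapsto[x_j^{(k')},bx_lb'^*] \]
take at $z$ the values $0$ and $\alpha_s(z_l)[x_j^{(k')},bb'^*]$. So we may also require that both have norm below $2\eps$ at $x^{(k)}$. The average $x\coloneqq\frac1n\sum_kx^{(k)}$ still satisfies the earlier convex conditions, and $\|[x_j,bx_lb'^*]\|\leq2\eps+2/n$.
\end{proof}

\begin{lemma}\label{lem:sqrt}
Let $a$ be a contraction in a unital $C^*$-algebra, and let $X^i_j,Y^i_j$, $1\leq j\leq n$, be nets of positive contractions. Suppose that all the commutators
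\[ [X^i_j,X^i_l],\quad[Y^i_j,Y^i_l],\quad[X^i_j,a^*a],\quad[Y^i_j,aa^*],\quad[X^i_j,a^*Y^i_la] \]
tend to $0$ in norm. Let $\eps>0$. Then, for all large $i$ and all scalars $c_1,\dots,c_n,y\geq0$,
\[ \Big|\partial_a\Big(y+\sum_jc_jX_j^i,\ y+\sum_jc_jY_j^i\Big)\Big|^2\leq\sum_jc_j\big(|\partial_a(X_j^i,Y_j^i)|^2+\eps\big). \]
\end{lemma}
\begin{proof}
By homogeneity we may assume $\sum_jc_j=1$. We have $\|(y+X)^{1/2}-y^{1/2}\|\leq\frac12y^{-1/2}$ for $0\leq X\leq1$, so the left side is at most $1/y$. Thus we may assume $y\leq1/\eps$, and the scalars range over a compact set. Passing a subnet of counterexamples to an ultrapower, it suffices to prove the inequality with $\eps=0$ when all the commutators vanish.

In that case let $a=V|a|$ be the polar decomposition in the bidual, and put $Y_j'\coloneqq V^*Y_jV$. As the $Y_j$ commute with each other and with $|a^*|$, the $Y_j'$ commute with each other and with $|a|$, and $Y_ja=aY_j'$. Each $X_l$ commutes with $|a|$ and with $|a|^2Y_j'=a^*Y_ja$, hence with $Y_j'$. For continuous $f$ it follows that
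\[ |af(X_1,\dots,X_n)-f(Y_1,\dots,Y_n)a|^2=|a|^2\,|f(X_1,\dots,X_n)-f(Y_1',\dots,Y_n')|^2, \]
and all the operators on the right commute. The claim is now the scalar inequality
\[ \Big(\big(y+\textstyle\sum_jc_jx_j\big)^{1/2}-\big(y+\sum_jc_jx_j'\big)^{1/2}\Big)^2\leq\sum_jc_j\big(\sqrt{x_j}-\sqrt{x_j'}\big)^2, \]
which is the triangle inequality in $\mathbb R^{n+1}$.
\end{proof}

\subsection{A small average defect}
We need bounds for $\Delta_a(\rho)$ that survive right convolution and the addition of a central term. The following definition records this.

\begin{definition}
A \emph{model} is a representation $\pi$ of $\A$ together with an abelian von Neumann algebra $\CC$ such that $\pi(Z)\subseteq\CC\subseteq\pi(A)'$ and $\alpha_s(\CC)\subseteq\CC$ for all $s$. Given positive $\rho,w\in\M_c$ and $a\in A_s$, we say that $w$ \emph{controls $\rho$ at $a$} if
\[ \big|\partial_a\big(\Theta_\nu(\rho)+y,\ \Theta_\nu(\rho)+\alpha_s(y)\big)\big|^2\leq\Theta_\nu(w) \]
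for every model and all $\nu,y\in\CC_+$.
\end{definition}

The regular representation with $\CC=L$ is a model.

\begin{proposition}\label{prop:average}
Let $\A$ be amenable, let $\Omega$ be a finite set of homogeneous contractions of $\A$, and let $\eps>0$. There are partitions $x^1,\dots,x^n$, positive elements $w_1,\dots,w_n\in\M_c$ and weights $\lambda_k\geq0$ with sum $1$, such that $w_k$ controls $\rho(x^k)$ at every $a\in\Omega$ and $\|\sum_k\lambda_kT(w_k)\|\leq\eps$.
\end{proposition}
\begin{proof}
By the minimax theorem it suffices to find, for each state $\varphi$ of $N$, one partition $x$ and one $w$ controlling $\rho(x)$ at every $a\in\Omega$, with $\varphi(T(w))<\eps/2$. The state $\varphi$ need not be normal. Let $\varphi_0$ be the normal state of $M$ that agrees with it on $A$. Below, $s$ always denotes the degree of $a$.

By Proposition~\ref{prop:day} there is a central partition $z$ on some $F_0$ such that $\rho\coloneqq\rho(z)$ satisfies
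\begin{equation}\label{eq:reiter}
\sum_{a\in\Omega}\varphi_0T\big(|\alpha_{s^*}(\rho)-q_{s^*}\rho|\big)<\eps/4.
\end{equation}
Let $x^i\to z$ be as in Lemma~\ref{lem:approx}, and let $F$ be a finite set containing $F_0$ and all the sets $s^*F_0$. Put
\[ \rho_i\coloneqq\rho(x^i),\qquad\eps'\coloneqq\frac{\eps}{4|F|},\qquad w_i\coloneqq\eps'\chi_F+\sum_{a\in\Omega}\Delta_a(\rho_i). \]
We show that $(x^i,w_i)$ works for large $i$. Fix $a\in\Omega$. With the notation~\eqref{eq:disjoint} for $F$, consider the positive contractions
\[ X_j^i\coloneqq\sum_{t\in F_0}x_t^id_{j,t},\qquad Y_j^i\coloneqq\sum_{t\in F_0}x_t^i\alpha_s(d_{j,s^*t}) \]
in $M$. In any model put $\nu_j\coloneqq\Theta_\nu(\chi_j')\in\CC_+$. Then $\alpha_t(\nu)=\sum_jd_{j,t}\nu_j$ for $t\in F$, so~\eqref{eq:alpha} gives
\begin{equation}\label{eq:XY}
\Theta_\nu(\rho_i)=\sum_jX_j^i\nu_j,\qquad q_s\Theta_\nu(\rho_i)=\sum_jY_j^i\alpha_s(\nu_j).
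\end{equation}
In the regular model with $\nu=\chi_1$, the map $\Theta_\nu$ is the identity, and we get
\begin{equation}\label{eq:defect}
\Delta_a(\rho_i)=\sum_j|\partial_a(X_j^i,Y_j^i)|^2\chi_j'.
\end{equation}

\emph{Step 1: $w_i$ controls $\rho_i$ at $a$ for large $i$.} By Lemma~\ref{lem:approx}(ii), the nets $X_j^i,Y_j^i$ satisfy the hypotheses of Lemma~\ref{lem:sqrt}. Take $i$ so large that its conclusion holds for $\eps'$. We claim that, in every model and for arbitrary $\nu_j,y\in\CC_+$,
\[ \Big|\partial_a\Big(y+\sum_jX_j^i\nu_j,\ \alpha_s(y)+\sum_jY_j^i\alpha_s(\nu_j)\Big)\Big|^2\leq\sum_j\big(|\partial_a(X_j^i,Y_j^i)|^2+\eps'\big)\nu_j. \]
By norm continuity we may assume that $\nu_j=\sum_rc_{j,r}h_r$ and $y=\sum_ry_rh_r$, with nonnegative scalar coefficients and finitely many projections $h_r\in\CC$ with sum $1$. Since $\alpha_s(h_r)a=ah_r$, the left side is then
\[ \sum_r\Big|\partial_a\Big(y_r+\sum_jc_{j,r}X_j^i,\ y_r+\sum_jc_{j,r}Y_j^i\Big)\Big|^2h_r, \]
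and Lemma~\ref{lem:sqrt} proves the claim. Step~1 follows from~\eqref{eq:XY}, \eqref{eq:defect} and $q_sa=a$.

\emph{Step 2: the value of $\varphi$.} Regard $N$ as a subalgebra of its bidual $N^{**}$, and extend $\varphi$ normally. Let $\kappa\colon\A''\to N^{**}$ be the normal extension of the inclusion of $\A$. In general $\kappa$ differs from the inclusion of $\A''$, and $\varphi\circ\kappa=\varphi_0$ on $M$. The algebras $\kappa(M)$ and $Z$ commute. If $p\in Z$ is the supremum of an approximate unit of an ideal of $A$, then $\kappa(p)\leq p$. This applies to $q_t$ and $p_{t,u}$. As $d_{j,t}p_{t,u}=d_{j,u}p_{t,u}$ by~\eqref{eq:chi}, Lemma~\ref{lem:transfer} gives positive maps
\[ \Gamma_j\colon\M_F\to N^{**},\qquad\Gamma_j(x\chi_t)=\kappa(xq_t)d_{j,t},\qquad\text{with }\sum_j\Gamma_j=\kappa\circ T. \]
They send $L\chi_F$ into the abelian algebra generated by $\kappa(Z)$ and $Z$, which commutes with $A$.

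In $N^{**}$ we have $x_t^i\to\kappa(z_t)$ $\sigma$-strongly. Hence $X_j^i\to\Gamma_j(\rho)$, and $Y_j^i$ converges to an element $Y_j$ with
\[ Y_ja=\sum_t\kappa(z_t)\alpha_s(d_{j,s^*t})\,a=a\sum_t\kappa(\alpha_{s^*}(z_t))d_{j,s^*t}=a\,\Gamma_j(\alpha_{s^*}(\rho)). \]
Since $a=a\kappa(q_{s^*})$, the net $|\partial_a(X_j^i,Y_j^i)|^2$ converges to
\[ a^*a\big(\Gamma_j(q_{s^*}\rho)^{1/2}-\Gamma_j(\alpha_{s^*}(\rho))^{1/2}\big)^2\leq\big|\Gamma_j(q_{s^*}\rho-\alpha_{s^*}(\rho))\big|\leq\Gamma_j\big(|q_{s^*}\rho-\alpha_{s^*}(\rho)|\big). \]
Summing over $j$ and using~\eqref{eq:defect}, we obtain
\[ \limsup_i\varphi T(\Delta_a(\rho_i))\leq\varphi_0T\big(|q_{s^*}\rho-\alpha_{s^*}(\rho)|\big). \]
By~\eqref{eq:reiter} and $T(\chi_F)\leq|F|$, we have $\varphi(T(w_i))<\eps/2$ for large $i$.
\end{proof}

\subsection{Spreading by random walks}
We now merge the $n$ partitions into a single element. The first ingredient is the familiar smoothing effect of a lazy random walk. It needs no amenability, because invariance is only measured in the operator norm.

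\begin{lemma}\label{lem:walk}
For every finite $F\subseteq S$ and $\delta>0$ there is a central partition $z$ with values in $D$ such that $\mu\coloneqq\rho(z)$ satisfies $\|\alpha_s(\mu)-q_s\mu\|\leq\delta$ for all $s\in F$.
\end{lemma}
\begin{proof}
We may assume $F=F^*\neq\emptyset$. Define $Q\colon L\to L$ by
\[ Q(f)\coloneqq f-\frac1{2|F|}\sum_{s\in F}\big(q_sf-\alpha_s(f)\big). \]
Since $\alpha_s(z_t\chi_t)=\alpha_s(z_t)\chi_{st}$, induction shows that each $Q^n(\chi_1)$ has the form $\rho(z)$ for a $D$-valued central partition $z$.

Call two characters $\omega,\omega'$ of $L$ equivalent if $\omega'=\omega\circ\alpha_s$ for some $s$ with $\omega(q_s)=1$. By~\eqref{eq:alpha} this is an equivalence relation. Fix a class $O$, and view elements of $L$ as functions on $O$. If $\omega(\chi_1)=\omega(\alpha_s(\chi_1))=1$, then $\omega(p_{s,1})=1$ by~\eqref{eq:chi}, and hence $\omega\circ\alpha_s=\omega$. So $\chi_1$ is nonzero at no more than one point of $O$, and has norm at most $1$ in $\ell^2(O)$.

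On $\ell^2(O)$, the map $\alpha_s$ acts as a partial isometry $U_s$ with $U_s^*=U_{s^*}$ and $U_sU_s^*=q_s$. There
\[ 1-Q=\frac1{4|F|}\sum_{s\in F}|U_s-q_s|^2,\qquad\text{so that}\quad0\leq Q\leq1. \]
By functional calculus, for $s\in F$,
\[ \|(U_s-q_s)Q^n\chi_1\|_{\ell^2(O)}^2\leq4|F|\,\|(1-Q)Q^{2n}\|\leq\frac{4|F|}{2n+1}. \]
The bound is independent of $O$, so $\mu=Q^n(\chi_1)$ works for large $n$.
\end{proof}

From now on $\A$ is amenable, and we fix $\Omega$, $\eps$ and $x^k,w_k,\lambda_k$ as in Proposition~\ref{prop:average}. Let $F\ni1$ be a finite set containing the degrees of the elements of $\Omega$ and the index sets of all $x^k$, and such that $w_k\in\M_F$ for all $k$. Starting from $\delta_1=1$ and $G_0=\emptyset$, choose recursively $\mu_k=\rho(z^k)$ by applying Lemma~\ref{lem:walk} to $F$ and $\delta_k$, say with index set $E_k$, and put
\[ G_k\coloneqq G_{k-1}\cup F^*FE_k,\qquad\delta_{k+1}\coloneqq\min\Big\{\delta_k,\frac{\eps}{n|G_k|}\Big\}. \]
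In particular $\sum_{k=1}^n\delta_{k+1}|G_k|\leq\eps$.

\begin{lemma}\label{lem:merge}
In a model, let $\nu_1,\dots,\nu_n\in\CC_+$ and projections $g_1\leq\dots\leq g_n$ in $\CC$ satisfy
\begin{enumerate}[label=(\alph*)]
\item $\|\alpha_t(\nu_k)-q_t\nu_k\|\leq\delta_k$ for $t\in F$;
\item $\alpha_t(\nu_k)(1-g_k)=0$ for $t\in F^*F$.
\end{enumerate}
Then $R\coloneqq\sum_k\lambda_k\Theta_{\nu_k}(\rho(x^k))$ satisfies, for every $a\in\Omega$,
\[ \Delta_a(R)\leq2\sum_k\lambda_k\Theta_{\nu_k}(w_k)+12\sum_k\delta_{k+1}g_k. \]
\end{lemma}
\begin{proof}
Let $s$ be the degree of $a$, and let $R_k$ be the $k$-th summand of $R$. The operator $R_k-\lambda_k\nu_k=\lambda_k\sum_tx_t^k(\alpha_t(\nu_k)-q_t\nu_k)$ has norm at most $\lambda_k\delta_k$ by (a), because the $x_t^k$ are positive, sum to $1$ and commute with $\CC$. If $h\in\CC$ is a projection orthogonal to $g_k$, then $R_kh=0$ by (b). Also $R_k\alpha_s(h)=0$, since $\alpha_t(\nu_k)\alpha_s(h)=\alpha_s(\alpha_{s^*t}(\nu_k)h)$.

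Put $g_0\coloneqq0$, $h_k\coloneqq g_k-g_{k-1}$ and $y_k\coloneqq\sum_{l>k}\lambda_l\nu_l$. The summands $R_l$ with $l<k$ vanish on $h_k$ and on $\alpha_s(h_k)$. Using (a) once more for $t=s$, we obtain
\[ \|(R-R_k-y_k)h_k\|\leq\delta_{k+1},\qquad\|(R-R_k-\alpha_s(y_k))\alpha_s(h_k)\|\leq2\delta_{k+1}. \]
Let $W\coloneqq\partial_a(R,R)$ and $W_k\coloneqq\partial_a(R_k+y_k,R_k+\alpha_s(y_k))$. We have $ah_k=\alpha_s(h_k)a$, and $\|X^{1/2}-Y^{1/2}\|\leq\|X-Y\|^{1/2}$ for positive $X,Y$. Hence $\|(W-W_k)h_k\|\leq(1+\sqrt2)\delta_{k+1}^{1/2}$. Since $w_k$ controls $\rho(x^k)$ at $a$,
\[ |Wh_k|^2\leq2|W_kh_k|^2+12\delta_{k+1}h_k\leq2\lambda_k\Theta_{\nu_k}(w_k)+12\delta_{k+1}g_k. \]
Finally, $Wh=\alpha_s(h)W$ for $h\in\CC$, so $|W|^2$ commutes with $\CC$. As $W(1-g_n)=0$, we get $|W|^2=\sum_k|Wh_k|^2$.
\end{proof}

\subsection{Construction of the sections}
Closedness enters only through the following lemma.

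\begin{lemma}\label{lem:closed}
If $\A$ is closed and $G\subseteq S$ is finite, then $\J_G\coloneqq\sum_{t\in G}J_t\chi_t$ is a $C^*$-algebra, and its inclusion in $\M$ extends to an injective normal $*$-homomorphism $\J_G''\to\M$.
\end{lemma}
\begin{proof}
For $b,b'\in A_t$ and $c,c'\in A_u$ we have $bb'^*cc'^*1_{tu^*}=bP(b'^*c)c'^*$. By closedness, $P(b'^*c)\in A\cap I_{t^*u}''=I_{t^*u}$. Moreover $bI_{t^*u}c'^*\subseteq A$, because $teu^*=tet^*$ is idempotent for every idempotent $e\leq t^*u$. Hence $J_tJ_u1_{tu^*}\subseteq A\cap Mq_t=J_t$.

By~\eqref{eq:chi}, each $J_t\chi_t$ is therefore a closed ideal in the closure of $\J_G$. A finite sum of closed ideals is closed, so $\J_G$ is a $C^*$-algebra. Its bidual is the sum of the ideals $(J_t\chi_t)''\cong Mq_t$, and the extension is injective on each of them. Thus it is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
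\emph{The general case.} Apply Lemma~\ref{lem:merge} in the regular model, with $\nu_k=\mu_k$ and $g_k=\chi_{G_k}$. Since $T(\mu_k)=1$, we have $T\circ\Theta_{\mu_k}=T$. Hence $T(R)=1$ and
\[ \|T(\Delta_a(R))\|\leq2\eps+12\eps=14\eps\qquad(a\in\Omega). \]
The element $R$ lies in $\sum_{t\in G_n}\widehat A\chi_t$. Write it as $\sum_jX_j\chi_j'$ as in~\eqref{eq:values}, so that $X_j\in\widehat Ad_j$ and $R^{1/2}=\sum_jX_j^{1/2}\chi_{u_j}$. Define $\xi(u_j)\coloneqq X_j^{1/2}\in\widehat Aq_{u_j}$. By Lemma~\ref{lem:coeff}(i) and~\eqref{eq:goal}, $\Phi_\xi(1)=1$ and $\|\Phi_\xi(a)-a\|^2\leq14\eps$ for $a\in\Omega$. As $\Omega$ and $\eps$ were arbitrary, $\A$ has the Borel approximation property.

\emph{The closed case.} Apply Lemma~\ref{lem:approx} to $z^1,\dots,z^n$ simultaneously. This gives nets of partitions $y^{k,i}\to z^k$ on $E_k$, and we put $\mu_k^i\coloneqq\rho(y^{k,i})\in\J_{E_k}$. Fix decompositions $x_t^k=\sum_jb_{k,t,j}b_{k,t,j}^*$ with $b_{k,t,j}\in A_t$, and set
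\[ R^i\coloneqq\sum_{k,t,j}\lambda_k\,b_{k,t,j}\,\mu_k^i\,b_{k,t,j}^*. \]
Then $R^i$ is a positive element of $\J_{G_n}$ with $T(R^i)=1$, and $\Delta_a(R^i)\in\M_{G_n}$ for $a\in\Omega$. By Lemma~\ref{lem:closed}, $(R^i)^{1/2}=\sum_t\xi_i(t)\chi_t$ with $\xi_i(t)\in J_t$. Let $\U$ be an ultrafilter on the index set. As before, it suffices to prove that
\begin{equation}\label{eq:limit}
\lim_\U\|T(\Delta_a(R^i))\|\leq14\eps\qquad(a\in\Omega).
\end{equation}

We first build a model. Let $\mathcal Q$ be the $C^*$-ultrapower of $\Bd(K)$ along $\U$, acting in its universal representation. Let $\pi$ be the representation of $\A$ by constant nets. As always, elements of $M$ act through the normal extension of $\pi$. Let $\nu_k\in\mathcal Q$ be the class of $(\mu_k^i)_i$, let $g_k\in\mathcal Q$ be the class of the constant net $\chi_{G_k}$, and let $Y$ be the set of these $2n$ elements.

For $b,b'\in A_s$ we have $b\mu_k^ib'^*=\sum_tby_t^{k,i}b'^*\chi_{st}$ and $b\chi_{G_k}b'^*=bb'^*\chi_{sG_k}$, and the $\chi_t$ are central in $\M$. So Lemma~\ref{lem:approx}(ii) shows that each $y\in Y$ commutes with $\pi(A)$ and with all $by'b'^*$, $y'\in Y$. Hence $y$ commutes with every $\alpha_s(y')$, and by~\eqref{eq:alpha}
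\[ [\alpha_t(y),\alpha_s(y')]=\alpha_t\big([y,\alpha_{t^*s}(y')]\big)=0. \]
The von Neumann algebra $\CC$ generated by $\pi(Z)$ and all $\alpha_s(y)$ is thus abelian and invariant, and $(\pi,\CC)$ is a model.

Next we check the hypotheses of Lemma~\ref{lem:merge}. Condition (b) holds because $b\mu_k^ib^*\in\M_{G_k}$ for $b\in A_t$ and $t\in F^*F$. For (a), let $t\in F$ and let $\beta=\sum_jb_jb_j^*$ be a contraction with $b_j\in A_t$. Consider the linear map
\[ \Lambda(y)\coloneqq\sum_jb_j\rho(y)b_j^*-\beta\rho(y) \]
from $\bigoplus_{u\in E_k}J_u$ to $\J_{G_k}$. By Lemma~\ref{lem:closed}, the norm of $\Lambda''(z^k)$ may be computed in $\M$, where this element is $(\alpha_t(\mu_k)-q_t\mu_k)\beta$. So its norm is at most $\delta_k$. Lemma~\ref{lem:approx}(i) now gives $\|(\alpha_t(\nu_k)-q_t\nu_k)\beta\|\leq\delta_k$. Letting $\beta$ run through an approximate unit of $J_t$ proves (a). The operator $R$ of Lemma~\ref{lem:merge} is the class of $(R^i)_i$, so $\Delta_a(R)$ is the class of $(\Delta_a(R^i))_i$.

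Finally, fix $a\in\Omega$ and choose states $\varphi_i$ of $M$ with $\varphi_iT(\Delta_a(R^i))=\|T(\Delta_a(R^i))\|$. Extend the functional $x\mapsto\varphi_iT(x\chi_{G_n})$ from $\M$ to a positive functional $\psi_i$ on $\Bd(K)$, of norm at most $|G_n|$. Let $\psi=\lim_\U\psi_i$ on $\mathcal Q$ and $\varphi=\lim_\U\varphi_i|_A$ on $A$, and extend both normally to the biduals. Then $\psi(g_k)\leq|G_k|$. For $t\in F$ and $b,b'\in A_t$,
\[ \psi\big(bb'^*\alpha_t(\nu_k)\big)=\psi(b\nu_kb'^*)=\lim_\U\varphi_i\big(b\,T(\mu_k^i)\,b'^*\big)=\varphi(bb'^*). \]
By normality $\psi(\pi(x)\alpha_t(\nu_k))=\varphi(xq_t)$ for all $x\in M$. That is, $\psi\circ\Theta_{\nu_k}=\varphi\circ T$ on $\M_F$. Lemma~\ref{lem:merge} yields
\[ \lim_\U\|T(\Delta_a(R^i))\|=\psi(\Delta_a(R))\leq2\varphi\Big(\sum_k\lambda_kT(w_k)\Big)+12\sum_k\delta_{k+1}|G_k|\leq14\eps, \]
which is~\eqref{eq:limit}.
\end{proof}

\section{Nuclearity of the cross-sectional \texorpdfstring{$C^*$}{C*}-algebras}\label{sec:nuclear}
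We can now prove Theorem~\ref{intro:nuclear}. We use two standard facts (see~\cite[Sections~3.8, 9.3 and~9.4]{BO}). First, a $C^*$-algebra is nuclear if and only if its bidual is injective, and in particular nuclearity passes to quotients. Second, if $\pi$ is a normal representation of an injective von Neumann algebra $M$ and $\sigma$ is a commuting representation of a $C^*$-algebra $B$, then $\pi\times\sigma$ is continuous for the minimal norm on $M\odot B$.

The first result extends~\cite[Theorems~6.2 and~6.7]{BM} to amenable bundles. Its proof adapts the absorption argument given there.

\begin{proposition}\label{prop:wcp}
If $\A$ is amenable, then the regular representation $\fullalg\A\to\redalg\A$ is an isomorphism. If moreover $A$ is nuclear, then so is this algebra.
\end{proposition}
\begin{proof}
Let $\pi$ be a representation of $\A$ on $H$, and let $\sigma$ be a commuting representation of a $C^*$-algebra $B$. On $K_\pi\coloneqq\ell^2(\A'')\otimes_MH$ we have the induced representation $\lambda$ of $\redalg\A$, which commutes with $1\otimes\sigma$. Define partial isometries $V_t\colon H\to K_\pi$ by $V_t(\pi(b)\zeta)\coloneqq b\otimes\zeta$ for $b\in A_t$, and $V_t\coloneqq0$ on $(1-q_t)H$. They intertwine $\sigma$ and $1\otimes\sigma$, and
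\[ V_r^*V_t=\pi(p_{r,t}),\qquad\lambda(a)V_t=V_{st}\pi(a)\quad(a\in A_s). \]
Take sections $\xi_i$ as in Theorem~\ref{thm:main}, and put $W_i\coloneqq\sum_tV_t\pi(\xi_i(t))$. Then $\|W_i\|\leq1$ and, for $a\in A_s$ and $y\in B$,
\[ W_i^*\lambda(a)(1\otimes\sigma(y))W_i=\pi(\Phi_{\xi_i}(a))\sigma(y)\to\pi(a)\sigma(y). \]
Hence $\|(\pi\times\sigma)(x)\|\leq\|(\lambda\times(1\otimes\sigma))(x)\|$ for all $x\in\fullalg\A\odot B$. The case $B=\C$ gives the first claim.

If $A$ is nuclear, then $\pi\times\sigma$ is min-continuous on $M\odot B$. The vector functional of $\lambda\times(1\otimes\sigma)$ at a finite sum $\sum_jb_j\otimes\zeta_j$ is
\[ x\otimes y\mapsto\sum_{j,l}\big\langle\zeta_j,\pi(P(b_j^*xb_l))\sigma(y)\zeta_l\big\rangle, \]
so it is min-continuous on $\redalg\A\odot B$. Such vectors are dense. Therefore $\lambda\times(1\otimes\sigma)$ is min-continuous, and so is $\pi\times\sigma$ on $\fullalg\A\odot B$.
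\end{proof}

\begin{theorem}\label{thm:nuclear}
For a Fell bundle $\A$ the following are equivalent:
\begin{enumerate}
\item $\redalg\A$ is nuclear;
\item $\fullalg\A$ is nuclear;
\item $A$ is nuclear and $\A$ is amenable;
\item $A$ is nuclear and $\A$ has the Borel approximation property.
\end{enumerate}
If $\A$ is closed, they are also equivalent to:
\begin{enumerate}[resume]
\item $A$ is nuclear and $\A$ has the approximation property.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main} gives (iii)$\Leftrightarrow$(iv), and (iii)$\Leftrightarrow$(v) for closed bundles. Proposition~\ref{prop:wcp} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) holds by passing to a quotient.

Assume (i). Then $N$ is injective. So is $M=P(N)$, and thus $A$ is nuclear. Let $E\colon\Bd(K)\to N$ be a conditional expectation, and put $m\coloneqq P\circ E|_L$. This map is unital, positive and $Z$-linear. It takes values in $Z$ because $L$ commutes with $M$. For $b\in A_s$ and $f\in L$, applying $P\circ E$ to $\alpha_s(f)bb^*=bfb^*$ gives
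\[ m(\alpha_s(f))\,bb^*=b\,m(f)\,b^*=\alpha_s(m(f))\,bb^*. \]
Both $m(\alpha_s(f))$ and $\alpha_s(m(f))$ lie in $Zq_s$, so they are equal, and $m$ is an invariant mean.
\end{proof}

\section{Fell bundles over \'etale groupoids}\label{sec:groupoids}
In this last section $G$ is a locally compact \'etale groupoid with Hausdorff unit space $G^0$. A Fell bundle $\B$ over $G$ gives a Fell bundle $\A$ over the inverse semigroup of open bisections, with fibres $A_u=C_0(u,\B)$. The two bundles have the same full and reduced $C^*$-algebras, and one has the approximation property if and only if the other does. If $G$ is Hausdorff, then $\A$ is closed and the approximation property is that of Kranz. For these facts see~\cite[Theorem~4.16, Remark~4.20 and the proof of Corollary~6.9]{BM}.

\begin{corollary}\label{cor:kranz}
Let $G$ be Hausdorff.
\begin{enumerate}
\item For every Fell bundle $\B$ over $G$, the algebra $\redalg\B$ is nuclear if and only if $C_0(G^0,\B)$ is nuclear and $\B$ has the approximation property.
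\item If $G$ is second countable, then an action of $G$ on a separable nuclear $C^*$-algebra is measurewise amenable if and only if its Fell bundle has the approximation property.
\end{enumerate}
\end{corollary}
\begin{proof}
Item (i) is a case of Theorem~\ref{thm:nuclear}. By the first main theorem of~\cite{Kranz}, an action as in (ii) is measurewise amenable if and only if its reduced crossed product is nuclear. So (ii) follows from (i).
\end{proof}

Invariance under equivalence needs no nuclearity. It rests on the following observation.

\begin{lemma}\label{lem:corner}
Let $e\in S$ be an idempotent with $\bigvee_{s\in Se}q_s=1$. Then $\A$ is amenable if and only if its restriction $\A_e$ to $eSe$ is amenable.
\end{lemma}
\begin{proof}
For $t,u\in eSe$, the projection $p_{t,u}$ is the same for both bundles. By~\eqref{eq:values} we may identify the algebra $L_c$ of $\A_e$ with $\sum_{t\in eSe}Z\chi_t$, compatibly with $T$ and the maps $\alpha_s$. Limits below are $\sigma$-weak, along an ultrafilter.

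Let $(\rho_n)$ be a net for $\A_e$ as in Proposition~\ref{prop:day}. For $s\in Se$ and $f\in L$ put $m_s(f)\coloneqq\lim_nT(f\alpha_s(\rho_n))$. Then $m_s$ is positive and $Z$-linear, with $m_s(1)=q_s$. For $s,t\in Se$ we have $t^*s\in eSe$ and
\[ q_t\alpha_s(\rho_n)-q_s\alpha_t(\rho_n)=\alpha_t\big(\alpha_{t^*s}(\rho_n)-q_{t^*s}\rho_n\big), \]
so $q_tm_s=q_sm_t$. Hence there is a unique $m\colon L\to Z$ with $q_sm=m_s$ for all $s\in Se$. It is an invariant mean, because $\alpha_r\circ m_s=m_{rs}\circ\alpha_r$ for all $r\in S$.

Conversely, let $(\rho_n)$ be such a net for $\A$. Choose orthogonal projections $z_j\in Z$ with sum $1$, and $s_j\in Se$ with $z_j\leq q_{s_j}$. The maps $\Theta_j\coloneqq1_e\Theta_{z_j\chi_{s_j}}$ send $L_c$ into $\sum_{t\in eSe}Z\chi_t$. They are positive and $Z$-linear, they commute with $\alpha_s$ for $s\in eSe$, and $\sum_jT\circ\Theta_j=1_eT$. Thus
\[ \sum_jT\big(|\alpha_s(\Theta_j(\rho_n))-q_s\Theta_j(\rho_n)|\big)\leq T\big(|\alpha_s(\rho_n)-q_s\rho_n|\big)\to0, \]
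and $f\mapsto\lim_n\sum_jT(f\Theta_j(\rho_n))$ is an invariant mean for $\A_e$.
\end{proof}

\begin{corollary}\label{cor:equivalence}
The approximation property is invariant under equivalence of separable saturated Fell bundles over second countable Hausdorff \'etale groupoids.
\end{corollary}
\begin{proof}
Two equivalent bundles are the restrictions of their linking bundle~\cite{SW} to two clopen sets of units, each of which meets every orbit. The linking groupoid is Hausdorff and \'etale, and the linking bundle is saturated. So both sets are idempotents as in Lemma~\ref{lem:corner}. Hence one bundle is amenable if and only if the other is, and Theorem~\ref{thm:main} applies.
\end{proof}

We finish by showing that Example~\ref{ex:counter} is not isolated: when the isotropy is finite, the Hausdorff hypothesis is necessary.

\begin{proposition}
Suppose that all isotropy groups of $G$ are finite. Then the trivial line bundle over $G$ has the approximation property if and only if $G$ is Hausdorff and $\redalg G$ is nuclear.
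\end{proposition}
\begin{proof}
By Corollary~\ref{cor:kranz} it suffices to show that the approximation property forces $G$ to be Hausdorff. Let $C_c(G)$ be the span of the spaces $C_c(u)$, for open bisections $u$. By~\cite[Definition~4.10]{BM}, the approximation property gives $\eta_i\in C_c(G)$ such that the functions
\[ \phi_i(g)\coloneqq\sum_{h\in G^{r(g)}}\overline{\eta_i(h)}\,\eta_i(g^{-1}h) \]
tend to $1$ pointwise on $G$ and uniformly on compact subsets of $G^0$. Each $\phi_i$ is a convolution of two elements of $C_c(G)$, so it lies in $C_c(G)$.

If $G$ is not Hausdorff, then $G^0$ is not closed, and some universal net $(x_\lambda)$ in $G^0$ converges to an arrow $g\notin G^0$. The set $H$ of all its limits lies in the isotropy group at $r(g)$, and contains $g$ and $r(g)$. Thus $2\leq|H|<\infty$. We claim that
\[ \lim_\lambda\phi(x_\lambda)=\sum_{h\in H}\phi(h)\qquad(\phi\in C_c(G)). \]
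It suffices to take $\phi\in C_c(u)$. Either $u$ contains exactly one point of $H$, and the claim is continuity at that point; or $u$ misses $H$, and then the universal net eventually avoids the compact support of $\phi$. Applying the claim to $\phi_i$ and letting $i$ grow gives $1=|H|$, a contradiction.
\end{proof}

\end{document}
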